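\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\len}{\ell}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}
\title{On density criteria for rook equivalence of Ferrers boards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and Saracino proved that two integer partitions are rook equivalent if and only if, for every $n$, they are contained in equally many partitions of $n$. We show that it suffices for the counts to agree on a set of $n$ of upper density one, and that for almost all rook classes any set of positive upper density suffices. We also locate exactly the first $n$ at which two inequivalent partitions have different counts. These results rest on a closed formula for the generating function of an arbitrary pattern, which also yields a proof of the non-algebraicity conjecture of Bloom and McNew.
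\end{abstract}

\section{Introduction}

A partition $\alpha$ \emph{contains} a partition $\mu$ if deleting suitable rows and columns from the Ferrers board of $\alpha$ leaves $\mu$. Let $\cP_n(\mu)$ and $\Av_n(\mu)$ be the sets of partitions of $n$ that do and do not contain $\mu$. Bloom and Saracino \cite{BS1} called $\mu$ and $\nu$ \emph{Wilf equivalent} if $|\cP_n(\mu)|=|\cP_n(\nu)|$ for all $n\geq 1$, and showed that rook equivalent partitions are Wilf equivalent. They proved the converse in \cite{BS2} by exhibiting one small $n$ at which the counts differ. That argument leaves open whether inequivalent partitions can have the same counts from some point on. Bloom and McNew \cite{BM} later found the leading asymptotic term of $|\Av_n(\mu)|$. This separates many pairs but not all: for $(6,4)$ and for $(6,3,2)$ the leading term is $n^4/576$.

The main purpose of this paper (see Section~\ref{sec:density}) is to show that the counts of inequivalent partitions always differ for a positive proportion of all $n$ (Theorem~\ref{thm:main}). In fact they differ for almost all $n$ unless the two generating functions differ by a rational function. In Section~\ref{sec:dominant} we exclude that possibility for almost every rook class of $\mu$, whatever $\nu$ may be (Theorem~\ref{thm:dominant}).

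Our tool is a closed formula for the generating function of $|\cP_n(\mu)|$, valid for every $\mu$ (Theorem~\ref{thm:formula}). It gives a short new proof of both directions of the Bloom--Saracino theorem, together with the exact first point of disagreement (Theorem~\ref{thm:first}). It also settles the conjecture made in the introduction of \cite{BM}, that the generating function of $|\Av_n(\mu)|$ is not algebraic when $\mu$ has distinct parts, two of which differ by $1$. Bloom and McNew proved this when these are the two largest parts. We prove in all cases that the unit circle is a natural boundary (Theorem~\ref{thm:BM}).

We do not prove that inequivalent partitions can agree for only finitely many $n$. Section~\ref{sec:remaining} states what is missing and shows that no fixed number of asymptotic terms can decide it.

We write a partition as $\mu_1\geq\mu_2\geq\cdots$, padded with zeros, with weight $|\mu|$ and with $\len(\mu)$ nonzero parts. The patterns $\mu$ and $\nu$ are always nonempty, and they need not have the same weight. A partition is \emph{strict} if its nonzero parts are distinct, and \emph{super-strict} if they differ by at least $2$. We write $\mu\sim_r\nu$ if $\mu$ and $\nu$ are \emph{rook equivalent}, that is, if for each $j$ the two boards admit equally many placements of $j$ nonattacking rooks. Let $\cM_\mu$ be the multiset $\{i+\mu_i : i\geq 1\}$. All the rook theory we need is in the following theorem.

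\begin{theorem}[Foata, Sch\"utzenberger \cite{FS}]\label{thm:FS}
We have $\mu\sim_r\nu$ if and only if $\cM_\mu=\cM_\nu$. Each rook equivalence class contains exactly one strict partition.
\end{theorem}

We call this strict partition the \emph{strict form} of any member of the class.

\section{The generating function}\label{sec:formula}

\begin{notation}
Let $(q)_j=\prod_{a=1}^j(1-q^a)$ and $(z;q)_\infty=\prod_{a\geq0}(1-zq^a)$, and let $(q)_\infty=(q;q)_\infty$. Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$. Put
$$P_\mu(q)=\sum_{n\geq0}|\cP_n(\mu)|q^n,\qquad A_\mu(q)=\sum_{n\geq0}|\Av_n(\mu)|q^n=\frac1{(q)_\infty}-P_\mu(q).$$
\end{notation}

We will use Euler's identities \cite[Chapter 2]{Andrews}
\begin{equation}\label{eq:euler}
\frac1{(z;q)_\infty}=\sum_{j\geq0}\frac{z^j}{(q)_j},\qquad (z;q)_\infty=\sum_{j\geq0}\frac{(-1)^jq^{\binom j2}z^j}{(q)_j}.
\end{equation}
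Our first goal is the following formula.

\begin{theorem}\label{thm:formula}
For every partition $\mu$ and every $k\geq\len(\mu)$,
$$P_\mu(q)=\frac{q^{|\mu|}}{(q)_\infty}\sum_{j\geq0}\frac{(-1)^jq^{\binom j2}}{(q)_{k+j}}\,h_j\bigl(q^{1+\mu_1},q^{2+\mu_2},\ldots,q^{k+\mu_k}\bigr).$$
\end{theorem}

We read the border of $\mu$ one step at a time and attach an operator to each step. This idea is due to Bloom and McNew \cite{BM}, who used it for super-strict $\mu$ with different operators. The new point is a change of basis in which the operators can be composed explicitly.

For $\len(\alpha)\leq m$, define words in the letters $\sH$ and $\sV$ by
$$w_m(\alpha)=\sH^{\alpha_m}\,\sV\,\sH^{\alpha_{m-1}-\alpha_m}\,\sV\cdots\sH^{\alpha_1-\alpha_2}\,\sV,\qquad W_m(\alpha)=w_m(\alpha)\,\sH\sH\sH\cdots.$$
The map $W_m$ is a bijection from partitions with at most $m$ parts to infinite words with exactly $m$ letters $\sV$. Columns correspond to $\sH$'s, rows to $\sV$'s, and boxes to pairs consisting of an $\sH$ and a later $\sV$. Deleting a row or column deletes its letter. Thus $\alpha$ contains $\mu$ if and only if $w_{\len(\mu)}(\mu)$ is a subsequence of $W_m(\alpha)$. If $k\geq\len(\mu)$ and $m\geq\len(\alpha)+k$, then $W_m(\alpha)$ begins with $\sV^k$, so we may replace $w_{\len(\mu)}(\mu)$ by $w_k(\mu)$ in this criterion.

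For a finite word $w$, let $g_w(m)$ be the sum of $q^{|\alpha|}$ over all $\alpha$ with $\len(\alpha)\leq m$ such that $w$ is a subsequence of $W_m(\alpha)$. By the preceding paragraph, $g_{w_k(\mu)}(m)\to P_\mu(q)$ coefficientwise as $m\to\infty$. Define $a_j(w)$ and $a_w(y)=\sum_{j\geq 0}a_j(w)y^j$ by
\begin{equation}\label{eq:Phi}
\Phi_w(z):=(z;q)_\infty\sum_{m\geq0}g_w(m)z^m=\sum_{j\geq0}\frac{(-1)^jq^{\binom j2}}{(q)_j}\,a_j(w)z^j.
\end{equation}

\begin{lemma}\label{lem:operators}
For the empty word we have $a_\varnothing(y)=1$, and for every finite word $w$,
$$a_{\sH w}(y)=a_w(qy),\qquad a_{\sV w}(y)=\frac{-y}{1-y}\,a_w(y/q).$$
\end{lemma}

\begin{proof}
Since $g_\varnothing(m)=1/(q)_m$, the first claim follows from (\ref{eq:euler}).

For the others, match the first letter of $\sH w$ or $\sV w$ with the first occurrence of that letter in $W_m(\alpha)$. If $c$ letters $\sV$ follow the first $\sH$, then this $\sH$ contributes $q^c$. Each $\sH$ before the first $\sV$ contributes $q^m$. Hence
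$$g_{\sH w}(m)=\sum_{c=0}^mq^cg_w(c),\qquad g_{\sV w}(m)=\frac{g_w(m-1)}{1-q^m}\quad(m\geq1),\qquad g_{\sV w}(0)=0.$$
As $(z;q)_\infty=(1-z)(qz;q)_\infty$, these relations say that
$$\Phi_{\sH w}(z)=\Phi_w(qz),\qquad \Phi_{\sV w}(z)-(1-z)\Phi_{\sV w}(qz)=z\Phi_w(z),\qquad\Phi_{\sV w}(0)=0.$$
The first gives the formula for $a_{\sH w}$. Taking the coefficient of $z^{j+1}$ in the second gives
$$q^j\bigl(a_j(\sV w)-a_{j+1}(\sV w)\bigr)=a_j(w).$$
Together with $a_0(\sV w)=0$, this is the formula for $a_{\sV w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
In $w=w_k(\mu)$, the $\sV$ of row $i$ is preceded by $\mu_i$ letters $\sH$ and $k-i$ letters $\sV$. So Lemma~\ref{lem:operators} gives
$$a_w(y)=\prod_{i=1}^k\frac{-yq^{i+\mu_i-k}}{1-yq^{i+\mu_i-k}}.$$
(The factors here are those familiar from the product formulas for rook polynomials in \cite{GJW,GR}.) Therefore $a_j(w)=0$ for $j<k$, and for $j\geq 0$,
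$$a_{k+j}(w)=(-1)^kq^{|\mu|-\binom k2-jk}\,h_j(q^{1+\mu_1},\ldots,q^{k+\mu_k}).$$
Since $\binom{k+j}2=\binom k2+jk+\binom j2$, equations (\ref{eq:euler}) and (\ref{eq:Phi}) yield
$$g_w(m)=q^{|\mu|}\sum_{j=0}^{m-k}\frac{(-1)^jq^{\binom j2}\,h_j(q^{1+\mu_1},\ldots,q^{k+\mu_k})}{(q)_{k+j}\,(q)_{m-k-j}}.$$
Now let $m\to\infty$.
\end{proof}

Theorem~\ref{thm:formula} shows that $P_\mu$ depends only on $\cM_\mu$, which is the main result of \cite{BS1}. The next theorem sharpens the converse. The sufficiency of the range in its last sentence can also be extracted from the proof in \cite{BS2}.

\begin{theorem}\label{thm:first}
Suppose $\mu\nsim_r\nu$, and let $n_0$ be the least $n$ with $|\cP_n(\mu)|\neq|\cP_n(\nu)|$. If $|\mu|\neq|\nu|$, then $n_0=\min(|\mu|,|\nu|)$. If $|\mu|=|\nu|=w$, then $n_0=w+s$, where $s$ is the least integer whose multiplicities in $\cM_\mu$ and $\cM_\nu$ differ. Consequently agreement for $n\leq\lfloor(3|\mu|+1)/2\rfloor$ implies rook equivalence, and this range is optimal for every weight at least $3$.
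\end{theorem}

\begin{proof}
The case of unequal weights is clear. For equal weights, apply Theorem~\ref{thm:formula} to $\mu$ and $\nu$ with the same $k$. For $j\geq1$, the monomials of $h_j$ that involve only exponents below $s$ are the same for both partitions, so the two values of $h_j$ differ by a multiple of $q^{s+j-1}$. For $j=1$ the difference has a nonzero coefficient of $q^s$. Hence $P_\mu-P_\nu$ begins with a nonzero multiple of $q^{w+s}$.

To bound $s$ we may take $\mu$ and $\nu$ strict. As in \cite{BS2}, let $r\geq2$ be the last index with $\mu_r\neq\nu_r$, say $\mu_r<\nu_r$. Then $i+\nu_i>r+\mu_r$ for all $i\leq r$, so $s\leq r+\mu_r\leq r+\nu_r-1$. Since $w\geq r\nu_r+\binom r2$, we get
$$w+1-2s\geq(r-2)\nu_r+\tfrac12(r-2)(r-3)\geq0.$$
Finally, for $w\geq3$ and $b=\lfloor(w-1)/2\rfloor$, the partitions $(w-b,b)$ and $(w-b+1,b-1)$ have $s=b+1=\lfloor(w+1)/2\rfloor$.
\end{proof}

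\section{Runs and the Bloom--McNew conjecture}\label{sec:runs}

In this section we prove the following theorem. The rationality statement in it is due to Bloom and McNew \cite{BM}.

\begin{theorem}\label{thm:BM}
If the strict form of $\mu$ is super-strict, then $A_\mu(q)$ is rational. Otherwise the unit circle is a natural boundary of $A_\mu(q)$, so $A_\mu(q)$ is not algebraic and not even D-finite.
\end{theorem}

We may assume that $\mu$ is strict, and we let $k=\len(\mu)$. Let $m_s$ be the multiplicity of $s$ in $\cS_\mu=\{i+\mu_i:1\leq i\leq k\}$, the multiset attached in \cite{BS2} to the salient rows. Every element of $\cS_\mu$ exceeds $k$.

\begin{definition}
A \emph{run} of a strict partition is a maximal set of consecutive integers among its nonzero parts.
\end{definition}

Two rows $i\leq k$ lie in the same run exactly when they have the same value of $i+\mu_i$. So the nonzero $m_s$ are the lengths of the runs, and runs of smaller parts belong to smaller $s$.

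Let $E_r(q)$ be the generating function for partitions with exactly $r$ different part sizes, a series studied by MacMahon \cite{MacMahon}. From now on $u$ is a variable and $v=1-u$. Then
\begin{equation}\label{eq:E}
\sum_{r\geq0}E_r(q)u^r=\prod_{a\geq1}\Bigl(1+\frac{uq^a}{1-q^a}\Bigr)=\frac{(qv;q)_\infty}{(q)_\infty}.
\end{equation}
For $s>k$, put
\begin{equation}\label{eq:T}
T_s=\prod_{a=1}^{s-k-1}\frac1{1-vq^a}\;\prod_{i=1}^k\frac1{1-vq^{s-i-\mu_i}}.
\end{equation}
As a Laurent series in $u$, this has a pole of order $m_s$ at $u=0$. For $r\geq0$, let $c_r^\mu(q)$ be the sum over $s>k$ of the coefficient of $u^{-r-1}$ in $T_s/v$. Only those $s$ with $m_s>r$ contribute.

\begin{lemma}\label{lem:decomposition}
If the longest run of the strict partition $\mu$ has length $\rho$, then
$$A_\mu(q)=\sum_{r=0}^{\rho-1}c_r^\mu(q)E_r(q).$$
Each $c_r^\mu$ lies in $\mathbb Q(q)$, has poles only at roots of unity, and is bounded as $q\to\infty$. Moreover $c_{\rho-1}^\mu\neq0$.
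\end{lemma}

\begin{proof}
Fix $0<|q|<1$ and put $x_i=q^{i+\mu_i-k-1}$, so that $|x_i|\leq1$. On the circle $|x|=2$ we have
$$\prod_{i=1}^k\frac1{1-x/x_i}=(-1)^kx_1\cdots x_k\sum_{j\geq0}h_j(x_1,\ldots,x_k)\,x^{-k-j}.$$
Using (\ref{eq:euler}) we find
$$\frac1{2\pi \mathrm{i}}\oint_{|x|=2}\frac{(qx;q)_\infty}{\prod_i(1-x/x_i)}\,\frac{dx}x=\sum_{j\geq0}\frac{(-1)^jq^{\binom{k+j+1}2}}{(q)_{k+j}}\,x_1\cdots x_k\,h_j(x_1,\ldots,x_k).$$
Since $x_1\cdots x_k=q^{|\mu|-\binom{k+1}2}$ and $\binom{k+j+1}2=\binom{k+1}2+j(k+1)+\binom j2$, the right side equals $(q)_\infty P_\mu$ by Theorem~\ref{thm:formula}. The residue at $x=0$ is $1$. Therefore $(q)_\infty A_\mu$ is minus the sum of the residues at the points $q^{s-k-1}$ with $m_s>0$.

At such a point substitute $x=q^{s-k-1}v$. Then $dx/x=-du/v$, and the remaining factor of the integrand becomes $(qv;q)_\infty T_s$. The formula for $A_\mu$ now follows from (\ref{eq:E}).

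For $a\neq0$, the coefficient of $u^j$ in $1/(1-vq^a)$ is $(-q^a)^j/(1-q^a)^{j+1}$. This has poles only at roots of unity and is bounded at infinity, so the same is true of $c_r^\mu$. Finally,
\begin{equation}\label{eq:top}
c_{\rho-1}^\mu(q)=\sum_{s:\,m_s=\rho}\ \frac1{(q)_{s-k-1}}\prod_{\substack{1\leq i\leq k\\ i+\mu_i\neq s}}\frac1{1-q^{s-i-\mu_i}}.
\end{equation}
The term indexed by $s$ has a pole of order exactly $s-1-\rho\geq 0$ at $q=1$. These orders are distinct, so the sum is not zero.
\end{proof}

When $\mu$ is super-strict we have $\rho=1$, and (\ref{eq:top}) is an explicit formula for $A_\mu$ itself. For example,
$$A_{(3,1)}=\frac1{(1-q)^2}+\frac1{1-q^{-1}}=1+\sum_{n\geq1}nq^n.$$
For a case with $\rho=2$, the lemma gives $A_{(3,2)}=E_1/(1-q)+(1-2q)/(1-q)^2$.

\begin{lemma}\label{lem:boundary}
Let $R\geq1$, and let $c_0,\ldots,c_R$ be rational functions with $c_R\neq0$. Then the unit circle is a natural boundary of $\sum_{r=0}^Rc_rE_r$.
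\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $b$th root of unity, put $q=\zeta e^{-t}$, and let $t\to0^+$. The series $E_r$ is the $r$th elementary symmetric function of the numbers $y_a=q^a/(1-q^a)$, $a\geq1$. Let $p_l=\sum_ay_a^l$. Since $|y_a|\leq1/(at)$, we have $p_l=O(t^{-l})$ for $l\geq2$.

In $p_1$, the terms with $b\nmid a$ have denominators bounded away from $0$ and contribute $O(1/t)$. The others contribute $\sum_{j\geq1}(e^{bjt}-1)^{-1}$, which is $(\log(1/t)+O(1))/(bt)$ by comparison with an integral. Newton's identities now give
$$E_r(\zeta e^{-t})\sim\frac1{r!}\Bigl(\frac{\log(1/t)}{bt}\Bigr)^r.$$
If $\zeta$ is neither a zero of $c_R$ nor a pole of any $c_r$, then $\sum c_rE_r\sim c_R(\zeta)E_R$, which is unbounded. Such $\zeta$ are dense in the unit circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
If $\rho=1$, then $A_\mu=c_0^\mu$ is rational. If $\rho\geq2$, then Lemmas~\ref{lem:decomposition} and~\ref{lem:boundary} give the natural boundary. Algebraic series are D-finite, and D-finite series have only finitely many singularities.
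\end{proof}

\section{Rook equivalence and agreement on dense sets}\label{sec:density}

\begin{notation}
Let $Z(\mu,\nu)$ be the set of all $n\geq1$ such that $|\cP_n(\mu)|=|\cP_n(\nu)|$. Density means natural density.
\end{notation}

The following is our main theorem.

\begin{theorem}\label{thm:main}
Suppose $\mu\nsim_r\nu$.
\begin{enumerate}
\item If $P_\mu-P_\nu$ is not rational, then $Z(\mu,\nu)$ has density $0$.
\item If $P_\mu-P_\nu$ is rational, then for some $L$ the set $Z(\mu,\nu)$ differs by a finite set from a union of fewer than $L$ residue classes modulo $L$.
\end{enumerate}
In particular, two partitions are rook equivalent if and only if $Z(\mu,\nu)$ has upper density $1$.
\end{theorem}

By Lemmas~\ref{lem:decomposition} and~\ref{lem:boundary}, the first case holds whenever the longest runs of the two strict forms have different lengths.

We will rely on three known results. Here $\omega(n)$ is the number of distinct prime factors of $n$, and $\sigma_j(n)=\sum_{a\mid n}a^j$.
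\begin{itemize}
\item[(A)] (Tanaka \cite{Tanaka}; see also \cite{ELS}.) Let $h\neq h'$ be fixed and let $n$ be uniform among the integers up to $X$. As $X\to\infty$, the variables $\omega(n-h)$ and $\omega(n-h')$, centered at $\log\log X$ and divided by $\sqrt{\log\log X}$, converge jointly to independent standard normal variables.
\item[(B)] (Bloom and McNew \cite{BM}, using work of Ingham and Estermann.) For fixed $R\geq2$, the number of partitions of $n$ with at most $R$ different part sizes is asymptotic to $C_R\,\sigma_{R-1}(n)\log^Rn$, where $C_R>0$ is a constant.
\item[(C)] (L\'evy \cite{Levy}.) An almost surely convergent sum of independent discrete random variables $Y_j$ has no atoms if $\sum_j\bigl(1-\max_y\Pr(Y_j=y)\bigr)=\infty$.
\end{itemize}

\begin{lemma}\label{lem:nonvanishing}
Let $R\geq1$, and let $p_0,\ldots,p_R$ be real polynomials with $p_R\neq0$. Then the coefficient of $q^n$ in $\sum_{r=0}^Rp_rE_r$ vanishes only on a set of $n$ of density $0$.
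\end{lemma}

\begin{proof}
Write $p_R=\sum_{h\in I}\lambda_hq^h$ with every $\lambda_h\neq0$, and call the coefficient $b(n)$.

\medskip
Case 1: $R=1$.
\medskip

For large $n$ we have $b(n)=\sum_h\lambda_h\tau(n-h)$, where $\tau$ is the divisor function. Fix $h\neq h'$ and a constant $C$. By (A), the set on which $|\omega(n-h)-\omega(n-h')|\leq C$ has density $0$. Also
$$0\leq\log_2\tau(n)-\omega(n)\leq\sum_{p^j\mid n,\ j\geq2}1,$$
and the right side has bounded mean. By Markov's inequality it follows that, for every $C$, the set on which $C^{-1}\leq\tau(n-h)/\tau(n-h')\leq C$ has density $0$. Take $C=\sum_h|\lambda_h|/\min_h|\lambda_h|$. Then for almost all $n$ one term of $b(n)$ exceeds in absolute value all the others together, so $b(n)\neq0$.

\medskip
Case 2: $R\geq2$.
\medskip

Put $f(n)=\sigma_{R-1}(n)/n^{R-1}=\sum_{a\mid n}a^{1-R}$. Then $f\geq1$ and $f$ has bounded mean. For $r\geq1$, the coefficient of $q^n$ in $E_r$ is at most that in $E_1^r$, which is $O(n^{r-1/2})$. So (B) gives
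$$\frac{b(n)}{C_R\,n^{R-1}\log^Rn}=F(n)+o(1)\sum_{h\in I}f(n-h),\qquad F(n):=\sum_{h\in I}\lambda_hf(n-h).$$
Thus, for each $\varepsilon>0$, the zeros of $b$ satisfy $|F(n)|\leq\varepsilon$ outside a set of density $0$. It suffices to show that $F(n)$ has a limiting distribution with no atom at $0$.

Let $\xi$ be a Haar-random element of $\prod_p\mathbb Z_p$, and define $f(\xi)$ and $F(\xi)$ by the same formulas. Restricting the sum that defines $f$ to $a\leq y$ gives a periodic function. It changes $f$ by at most $\sum_{a>y}a^{-R}$ in mean, both on the integers and at $\xi$. Hence $F(n)$ converges in distribution to $F(\xi)$.

Fix $h_0\in I$, and condition on the $p$-adic valuations of $\xi-h$ for all primes $p$ and all $h\in I\setminus\{h_0\}$. This fixes every term of $F(\xi)$ except $\lambda_{h_0}f(\xi-h_0)$. Since $f$ is multiplicative, $\log f(\xi-h_0)$ is a convergent sum of variables $Y_p$, one for each prime, and these remain independent under the conditioning.

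Call a prime $p>2+\max I$ \emph{free} if it divides none of the $\xi-h$ with $h\in I\setminus\{h_0\}$. For a free prime, $Y_p\neq0$ has conditional probability $1/(p-|I|+1)$, which lies in $[1/p,1/2]$. So $\max_y\Pr(Y_p=y)\leq1-1/p$. The sum of $1/p$ over the primes that are not free has finite expectation, so the sum of $1/p$ over the free primes is almost surely infinite. By (C), the conditional distribution of $f(\xi-h_0)$ almost surely has no atoms. Therefore $\Pr(F(\xi)=0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $\mu$ and $\nu$ strict. Put $c_r=c_r^\nu-c_r^\mu$, so that
$$\Delta:=P_\mu-P_\nu=\sum_{r=0}^Rc_rE_r.$$
By Theorem~\ref{thm:first}, $\Delta$ has a nonzero coefficient in some degree $n_0\geq1$, so we may assume $c_R\neq0$. By Lemma~\ref{lem:boundary}, $\Delta$ is rational exactly when $R=0$.

Suppose $R=0$. By Lemma~\ref{lem:decomposition}, $\Delta$ is a constant plus a proper rational function whose poles are roots of unity. So there is an $L$ such that, for \emph{all} $n\geq1$, the coefficient of $q^n$ in $\Delta$ is given on each residue class modulo $L$ by a polynomial in $n$. Each of these polynomials is zero or has finitely many roots, and the one for the class of $n_0$ is not zero. This proves the second claim.

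Now suppose $R\geq1$ and, for a contradiction, that $Z=Z(\mu,\nu)$ has upper density $\eta>0$. Let $D(q)$ be a common denominator of the $c_r$, of degree $N$, and choose an integer $H>N/\eta$. The number of $h\in\{0,\ldots,H-1\}$ with $n-h\in Z$ is at most $H$, and its upper mean value is $H\eta>N$. So it is at least $N+1$ on a set of positive upper density. Hence there is a single set $I\subseteq\{0,\ldots,H-1\}$ of size $N+1$ such that
$$Z'=\{n: n-h\in Z\text{ for all }h\in I\}$$
has positive upper density.

The $N+1$ monomials $q^h$ with $h\in I$ are linearly dependent modulo $D$. So some nonzero polynomial $p=\sum_{h\in I}\lambda_hq^h$ is divisible by $D$. The coefficients of $p\Delta=\sum_r(pc_r)E_r$ vanish on $Z'$. But the $pc_r$ are polynomials and $pc_R\neq0$, contradicting Lemma~\ref{lem:nonvanishing}.

The last sentence of the theorem follows because rook equivalent partitions have the same generating function.
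\end{proof}

\section{Dominant runs}\label{sec:dominant}

We now show that for most $\mu$ the second case of Theorem~\ref{thm:main} never occurs.

\begin{definition}
A run of a strict partition is \emph{dominant} if it has length $m\geq3$ and every run of smaller parts has length at most $m-2$.
\end{definition}

For example, $\{3,4,5\}$ is a dominant run of $(9,8,5,4,3,1)$.

\begin{theorem}\label{thm:dominant}
Suppose the strict form of $\mu$ has a dominant run. Then any partition $\nu$ for which $Z(\mu,\nu)$ has positive upper density is rook equivalent to $\mu$. Among the rook classes of weight $w$, the proportion that satisfy this hypothesis tends to $1$ as $w\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:rigid}
Let $\mu$ and $\nu$ be strict, and suppose $\mu$ has a dominant run. If $c_r^\mu=c_r^\nu$ for all $r\geq1$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
We expand at $q=\infty$, so put $z=1/q$. Primes will mark objects attached to $\nu$. Let $\kappa(s)$ be the multiplicity of the integer $s$ in $\cM_\mu$. It is $0$ for $s\leq k$ and $m_s+1$ for $s>k$. Put
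$$B(s)=\sum_{j<s}\kappa(j),\qquad U(s)=\sum_{j<s}(s-j)\kappa(j),$$
so that
\begin{equation}\label{eq:BU}
B(s+1)=B(s)+\kappa(s),\qquad U(s+1)=U(s)+B(s+1).
\end{equation}
In particular $U$ is strictly increasing for $s>k$. Since $1/(1-vq^b)=(-z^b/v)/(1-z^b/v)$, we can rewrite (\ref{eq:T}) as
\begin{equation}\label{eq:Tinf}
T_s=u^{1-\kappa(s)}(-v)^{-B(s)}z^{U(s)}\prod_{b\geq1}(1-z^b/v)^{-\kappa(s-b)}(1-vz^b)^{1-\kappa(s+b)}.
\end{equation}
We regard this as a power series in $z$ whose coefficients are Laurent series in $u$.

Let the dominant run have length $m$ and belong to the value $s_0$. Write $F\equiv G$ if every coefficient of $F-G$ has a pole of order at most $m-2$ at $u=0$. As $m-2\geq1$ and $v$ is invertible in $\mathbb Q[[u]]$, the hypothesis gives $\sum_sT_s\equiv\sum_sT'_s$. By dominance, $T_s\equiv0$ for $s<s_0$. So the lowest term on the left that is not $\equiv0$ is
$$u^{-m}(-v)^{-B}z^U,\qquad\text{where }B=B(s_0)\text{ and }U=U(s_0).$$
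Hence some $s$ has $m'_s\geq m-1$; let $s_0'$ be the least one. Compare the lowest terms on the two sides, using $(-v)^{-B}=(-1)^B(1+Bu+\cdots)$. We obtain $U'(s_0')=U$, $m'_{s_0'}=m$ and $B'(s_0')=B$. We also have
\begin{equation}\label{eq:shifted}
\sum_{j\geq0}\bigl(T_{s_0+j}-T'_{s_0'+j}\bigr)\equiv0.
\end{equation}

Put $g(j)=\kappa(s_0+j)-\kappa'(s_0'+j)$ for $j\in\mathbb Z$, so that $g(0)=0$. Assume for a contradiction that $g$ is not identically zero, and let $a\geq1$ be the least $|j|$ with $g(j)\neq0$. We find the coefficient of $z^{U+a}$ in (\ref{eq:shifted}). By (\ref{eq:BU}) and $\kappa(s_0)\geq2$, both $U(s_0+j)$ and $U'(s_0'+j)$ are at least $U+2j$ for $j\geq0$.

If $j\geq a$, then both series are multiples of $z^{U+2a}$ and contribute nothing. If $0\leq j<a$, then by (\ref{eq:BU}) the two series have the same factors in front of the product in (\ref{eq:Tinf}). They also have the same factors of index $b<a-j$ inside it. So their difference is a multiple of $z^{U+2j+a-j}$, and only $j=0$ contributes. Its contribution is
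$$u^{-m}(-v)^{-B}\bigl(g(-a)v^{-1}+g(a)v\bigr).$$
By (\ref{eq:shifted}) the last factor is divisible by $u^2$. This says that $g(-a)+g(a)=0$ and $g(-a)-g(a)=0$, contrary to the choice of $a$.

Thus $\cM_\nu$ is a translate of $\cM_\mu$. The number $k=\sum_s\max(\kappa(s)-1,0)$ is unchanged by translation, and the least element of $\cM_\mu$ is $k+1$. So $\cM_\mu=\cM_\nu$, and $\mu=\nu$ by Theorem~\ref{thm:FS}.
\end{proof}

\begin{lemma}\label{lem:typical}
The proportion of strict partitions of $w$ that have a dominant run tends to $1$ as $w\to\infty$.
\end{lemma}

\begin{proof}
Fix $J$ and put $J^*=1+\cdots+J$. Let $Q(w)$ be the number of strict partitions of $w$, and let $Q_J(w)$ count those with all parts greater than $J$. Adding $1$ to the largest part shows that $Q_J(w)$ is nondecreasing for $w\geq1$. Also
$$Q(w)=\sum_{I\subseteq\{1,\ldots,J\}}Q_J\Bigl(w-\sum_{i\in I}i\Bigr).$$
So $Q(w)\leq2^JQ_J(w)\leq Q(w+J^*)$ for $w>J^*$. The classical asymptotic formula for $Q$ gives $Q(w+1)/Q(w)\to1$ (see \cite[Chapter 6]{Andrews}). It follows that in a random strict partition of $w$, the presence or absence of the parts $1,\ldots,J$ converges in distribution to $J$ tosses of a fair coin.

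In an infinite sequence of tosses, the lengths of the runs of heads are independent geometric variables. Almost surely they set infinitely many records. Given the past, each new record beats the old one by at least $2$ with probability $1/2$, and in that case the run is dominant. So the probability that a dominant run is completed within the first $J$ tosses tends to $1$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominant}]
Take $\mu$ and $\nu$ strict, and suppose $\mu\neq\nu$. By Lemma~\ref{lem:rigid}, $c_r^\mu\neq c_r^\nu$ for some $r\geq1$. By Lemma~\ref{lem:boundary}, $P_\mu-P_\nu$ is not rational, so $Z(\mu,\nu)$ has density $0$ by Theorem~\ref{thm:main}. The second claim follows from Lemma~\ref{lem:typical} and Theorem~\ref{thm:FS}.
\end{proof}

\section{The remaining question}\label{sec:remaining}

The strongest statement of this kind would be that $Z(\mu,\nu)$ is finite whenever $\mu\nsim_r\nu$. We have neither a proof nor a counterexample. In the first case of Theorem~\ref{thm:main} we obtain only density $0$. In the second case, which includes all pairs of super-strict partitions, we have not ruled out agreement on an entire residue class. Our last result shows that an argument using a bounded number of asymptotic terms cannot succeed.

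\begin{theorem}\label{thm:close}
For every $N\geq1$ there are partitions $\mu\nsim_r\nu$ such that
$$|\Av_n(\mu)|=|\Av_n(\nu)|\bigl(1+O(n^{-N})\bigr)\quad\text{as }n\to\infty.$$
\end{theorem}

\begin{proof}
By Prouhet's theorem (see \cite{Wright}) there are disjoint nonempty sets $X_0$ and $Y_0$ of positive integers with equal sums of $l$th powers for $0\leq l\leq N$. After scaling, all their elements are at least $N$. Take an integer $c$ larger than all these elements, and put $X=X_0\cup cY_0$ and $Y=Y_0\cup cX_0$. Then $X\neq Y$, and the two sets have the same size $k-1$, the same product, and the same power sums up to degree $N$.

Choose an integer $d\geq2N$ that exceeds every element of $X\cup Y$. Let $\mu$ be the super-strict partition with $k$ parts and
$$\cS_\mu=\{k+1+d-a: a\in X\cup\{0\}\},$$
and define $\nu$ in the same way from $Y$. Put $K=d+k-1$.

In the formula (\ref{eq:top}) for $A_\mu$, the term with the largest $s$ is $1/\bigl((q)_d\prod_{a\in X}(1-q^a)\bigr)$. It has a pole of order $K$ at $q=1$, while the other terms have poles of order at most $K-N$ there. At any other root of unity, every term has a pole of order at most $d/2+k-1\leq K-N$. The same holds for $\nu$. In particular $|\Av_n(\nu)|$ is asymptotic to a positive multiple of $n^{K-1}$.

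With $q=e^{-t}$ we have $1-q^a=at\exp\bigl(\sum_{l\geq1}\beta_la^lt^l\bigr)$ for small $t$, where the $\beta_l$ are absolute constants. So the terms of $A_\mu$ and $A_\nu$ with the largest $s$ have ratio $1+O(t^{N+1})$. Hence all poles of $A_\mu-A_\nu$ have order at most $K-N$, and its coefficients are $O(n^{K-N-1})$.
\end{proof}

\end{document}
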